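\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\TT}{\mathsf T}
\newcommand{\KK}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\allowdisplaybreaks

\begin{document}
\title[Efficient estimation for SPDEs in two space dimensions]
{Optimal rates and efficient estimation for linear parabolic SPDEs
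in two space dimensions based on high frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a linear parabolic stochastic partial differential equation (SPDE)
on the unit square, driven by either of the two $Q$-Wiener processes of
Tonaki, Kaino and Uchida with a known damping exponent $\alpha\in(0,1)$,
and observed on an $N\times M_1\times M_2$ grid.
We determine the minimax rate of every coefficient, prove local asymptotic
normality, and construct an asymptotically normal and efficient estimator.
No relation between $N$, $M_1$ and $M_2$ is assumed, and the estimator works
for any initial value in $L^2$. The rates have a phase transition at
$\alpha=1/2$. For the first type of noise and a fixed, sufficiently fine
spatial grid, all five coefficients can be estimated consistently
if and only if $\alpha\ge1/2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
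The subject of this paper is the estimation of the coefficients
$(\theta_0,\theta_1,\eta_1,\theta_2,\sigma^2)\in\mathbb R^3\times(0,\infty)^2$ of the SPDE
\begin{equation}\label{spde}
\dd X_t(y,z)=\biggl\{\theta_2\biggl(\frac{\partial^2}{\partial y^2}
+\frac{\partial^2}{\partial z^2}\biggr)+\theta_1\frac{\partial}{\partial y}
+\eta_1\frac{\partial}{\partial z}+\theta_0\biggr\}X_t(y,z)\,\dd t+\sigma\,\dd W_t^Q(y,z)
\end{equation}
on $[0,1]\times D$, $D=[0,1]^2$, with Dirichlet boundary condition and initial value $\xi$.
The noise is one of the two processes $W^{Q_1}$, $W^{Q_2}$ introduced by
Tonaki, Kaino and Uchida \cite{TKU1}, and its damping exponent $\alpha\in(0,1)$ is known.
We observe $X_{t_i}(y_{j_1},z_{j_2})$ for $t_i=i/N$, $y_{j_1}=j_1/M_1$ and $z_{j_2}=j_2/M_2$.
By symmetry we assume $M_1\le M_2$, and we put $M=M_1M_2$.

In one space dimension, estimators based on such data were developed by
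Bibinger and Trabs \cite{BT} and Kaino and Uchida \cite{KU}, among others.
For white noise, Hildebrandt and Trabs \cite{HT} identified
$(M_1^3\wedge N^{3/2})^{1/2}$ as the rate for $(\theta_2,\sigma^2)$,
and showed that these two parameters cannot be estimated jointly from a fixed spatial grid.
Optimal rates for other observation schemes were found by
Huebner and Rozovskii \cite{HR} (Fourier modes),
Altmeyer et al.\ \cite{ATW} (local measurements)
and Pasemann and Rei{\ss} \cite{PR} (noisy observations).

In two space dimensions, \cite[Theorems 3.3 and 3.6]{TKU1} gives estimators which are
asymptotically normal with rate $\sqrt n$. Here $n$ is the size of a temporal subsample,
and the conditions there force $n=o(N)$ and $n=o(M_1^\alpha)$.
Bossert \cite{Bos} proved central limit theorems for $\sigma^2/\theta_2$,
$\theta_1/\theta_2$ and $\eta_1/\theta_2$ using $O(N^\rho)$ spatial points, $\rho<(1-\alpha)/4$.
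With triple increments on a subgrid of about $N$ spatial points, which requires
$M_1^2\gtrsim N$, the paper \cite{TKU2} reached the rate $N$ for
$(\theta_1,\eta_1,\theta_2,\sigma^2)$, but without a limit distribution.
The papers \cite{TKU3,TKU4} extend this method to unknown $\alpha$ and to small noise.
For fixed $\sigma$, the central limit theorem for the coefficients in
\cite[Theorem 4.2]{TKU3} still has rate $\sqrt n$ with $n=o(M_1^\alpha)$.
To our knowledge, no lower bound is available for this model.

We determine the optimal rates and the optimal asymptotic variances for all designs
with $N\to\infty$ and $M_1\to\infty$. The ratios $\theta_1/\theta_2$ and $\eta_1/\theta_2$
have the parametric rate $\sqrt{NM}$. The coefficients $\theta_2$ and $\sigma^2$ have a rate $r_b$,
and so do $\theta_1$ and $\eta_1$ unless they vanish. The coefficient $\theta_0$ has a rate $r_\mu$
for the $Q_1$-noise and a logarithmic rate for the $Q_2$-noise.
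General formulas are given in \eqref{rates} and \eqref{rateb}.
When $M_2/M_1$ is bounded, they reduce to Table \ref{tab}.

\begin{table}[ht]
\caption{Orders of the squared optimal rates when $M_2/M_1$ is bounded}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|ccc}\hline
&&$M\le N^{1-\alpha}$&$N^{1-\alpha}\le M\le N$&$N\le M$\\\hline
&$\alpha<1/2$&$M^2$&$M^2$&$N^2$\\
$r_b^2$&$\alpha=1/2$&$M^2\log M\log N$&$M^2\log^2(\ee N/M)$&$N^2$\\
&$\alpha>1/2$&$M^2N^{2\alpha-1}$&$M^{1/\alpha}N^{2-1/\alpha}$&$N^2$\\\hline
&$\alpha<1/2$&$M^{1/(1-\alpha)}$&$N$&$N$\\
$r_\mu^2$&$\alpha=1/2$&$M^2\log(\ee N/M^2)$&$N$&$N$\\
&$\alpha>1/2$&$M^2N^{2\alpha-1}$&$N$&$N$\\\hline
\end{tabular}
\end{table}

Instead of approximating the coordinate processes, we work with the exact law of the discrete
sine transform of the data. This transform and Whittle's information formula \cite{Whi}
were used for the lower bound in \cite{HT}. The near-diagonalization of autoregressive
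covariance matrices by the cosine transform (see \cite{Str}) and Le Cam's discretized
one-step method (see \cite[Section 5.7]{vdV}) are classical.
The main new step is a two-sided, non-asymptotic bound for the Hellinger affinity.
We keep the setting of \cite{TKU1} throughout, so the cases of unknown $\alpha$ and of
$\alpha\ge1$, which appear in \cite{TKU2,TKU3,TKU4}, are not covered.

Section \ref{sec2} describes the model and defines the rates.
Section \ref{sec3} states the results, and Section \ref{sec4} contains the proofs.

\section{Preliminaries}\label{sec2}
Put $\kappa=\theta_1/\theta_2$, $\eta=\eta_1/\theta_2$ and
$\Gamma=(\kappa^2+\eta^2)/4-\theta_0/\theta_2$, and assume $\Gamma>-2\pi^2$.
The differential operator in \eqref{spde} has eigenfunctions $e_\ell$ and eigenvalues
$-\lambda_\ell$, $\ell\in\mathbb N^2$, where
\[
e_\ell(y,z)=2\sin(\pi\ell_1y)\sin(\pi\ell_2z)\ee^{-(\kappa y+\eta z)/2},
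\qquad\lambda_\ell=\theta_2(\pi^2|\ell|^2+\Gamma).
\]
With independent Brownian motions $W_\ell$ and $\mu_0>-2\pi^2$, the two noises are
\[
W^{Q_1}=\sum_\ell\lambda_\ell^{-\alpha/2}W_\ell e_\ell,\qquad
W^{Q_2}=\sum_\ell(\pi^2|\ell|^2+\mu_0)^{-\alpha/2}W_\ell e_\ell .
\]
In both cases the mild solution is $X_t=\sum_\ell x_\ell(t)e_\ell$ with
\[
\dd x_\ell=-\lambda_\ell x_\ell\,\dd t+v\mu_\ell^{-\alpha/2}\dd W_\ell,\qquad
\mu_\ell=\pi^2|\ell|^2+\mu,\qquad\lambda_\ell=\theta_2(\mu_\ell+g).
\]
Here $(v^2,\mu,g)=(\sigma^2\theta_2^{-\alpha},\Gamma,0)$ in the $Q_1$-model and
$(v^2,\mu,g)=(\sigma^2,\mu_0,\Gamma-\mu_0)$ in the $Q_2$-model.

\begin{asm}\label{asm}
The initial value $\xi=\sum_\ell\xi_\ell e_\ell$ takes values in $L^2(D)$
and is independent of the noise.
\end{asm}

This is weaker than \cite[Assumption 1]{TKU1}. The solution is stationary if the $\xi_\ell$
are independent $N(0,s_\ell)$ variables with $s_\ell=v^2\mu_\ell^{-\alpha}/(2\lambda_\ell)$.

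Let $L=M_2^2$ and $m=M_1\wedge\sqrt N$. Let $p=1$ if $N\le L$ and $p=1-\alpha$ if $N>L$.
We use the coordinates
\[
\vartheta=(\kappa,\eta,\psi),\qquad\psi=(a,b,\mu,g),\qquad
b=\log\theta_2,\qquad a=\log v^2-pb-\frac{\kappa+\eta}2 .
\]
The parameter space $\Theta$ is a fixed compact convex set in the variables
$(\kappa,\eta,\log v^2,b,\mu,g)$ on which $\mu$ and $\mu+g$ exceed $-2\pi^2$.
The coordinate $g$ is known in the $Q_1$-model, and $\mu$ may be known in the $Q_2$-model.
Known coordinates are deleted from all vectors and matrices in Section \ref{sec3}.

Let $\KK=\{1,\dots,M_1-1\}\times\{1,\dots,M_2-1\}$ and
$\Lambda_k=k+2M_1\mathbb Z\times2M_2\mathbb Z$ for $k\in\KK$.
We identify $\ell\in\Lambda_k$ with $(|\ell_1|,|\ell_2|)$. The orthogonality relations for discrete sines give
\begin{equation}\label{alias}
\frac2M\sum_{j_1,j_2}X_t(y_{j_1},z_{j_2})
\ee^{\frac\kappa2(y_{j_1}-\frac12)+\frac\eta2(z_{j_2}-\frac12)}
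\sin(\pi k_1y_{j_1})\sin(\pi k_2z_{j_2})
=\ee^{-\frac{\kappa+\eta}4}\sum_{\ell\in\Lambda_k}\pm x_\ell(t).
\end{equation}
For the stationary solution these processes are independent.
Sampled at step $1/N$, they have the spectral densities
\[
f_k(\omega)=\ee^{a+pb}\sum_{\ell\in\Lambda_k}\mu_\ell^{-\alpha}\varphi(\lambda_\ell,\omega),
\qquad0\le\omega\le\pi N,
\]
where
\[
\varphi(\lambda,\omega)=\sum_{j\in\mathbb Z}\frac1{\lambda^2+(\omega+2\pi Nj)^2}
=\frac{P(\lambda/N,\omega/N)}{2N\lambda},\qquad
P(x,t)=\frac{\sinh x}{\cosh x-\cos t}.
\]
Let $\mathcal I=\mathcal I(\vartheta)$ be the block diagonal matrix with blocks
$\frac{NM}{24}I_2$ for $(\kappa,\eta)$ and
\[
\mathcal I_{ii'}=\frac1{2\pi}\sum_{k\in\KK}\int_0^{\pi N}
\partial_i\log f_k(\omega)\,\partial_{i'}\log f_k(\omega)\,\dd\omega,
\qquad i,i'\in\{a,b,\mu,g\}.
\]

To define the rates, set
\[
Z(x,r)=x^{-2\alpha}+\frac1{M_1}\int_x^rs^{-2\alpha}\dd s+\frac{r^{2-2\alpha}}M,
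\qquad Z_k=Z(|k|,3M_2),
\]
and let
\begin{gather}
r_\kappa^2=r_\eta^2=r_a^2=NM,\qquad
r_\mu^2=\int_0^N\frac{\dd\omega}{Z(1,1+\sqrt\omega)^2},\qquad r_g^2=\log m,\label{rates}\\
r_b^2=\begin{cases}N^{3/2}m,&N\le L,\\
\displaystyle\sum_{k\in\KK}\int_0^N(1\wedge MZ_k\omega^{\alpha-1})^2\dd\omega,&N>L.
\end{cases}\label{rateb}
\end{gather}
We write $\mathcal R=\diag(r_i)$ and
$d(\vartheta,\vartheta')=|\mathcal R(\vartheta-\vartheta')|$.

\section{Main results}\label{sec3}
Below, $m_0$ is a large constant. It depends only on $\alpha$ and $\Theta$,
as do the constants implied by $\lesssim$ and $\asymp$.
A sequence of designs, true values $\vartheta\in\Theta$ and initial values is called
\emph{admissible} if $m\ge m_0$, Assumption \ref{asm} holds and $\|\xi\|_{L^2}=O_p(1)$.
In particular, $\vartheta$ and $\xi$ may be fixed.

\subsection{Optimal rates}
Let $\mathbb L_\tau(\vartheta)$ be the Gaussian log-likelihood of the observations with
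$t_i\ge\tau$, computed as if the solution were stationary.
Choose a maximal subset of $\Theta$ whose points have mutual $d$-distances at least $1$,
and let $\tilde\vartheta$ maximize $\mathbb L_{1/2}$ over this finite set.

\begin{thm}\label{th1}
Let $m\ge m_0$.
\begin{enumerate}
\item The laws $\mathbb P_\vartheta$ of the observations of the stationary solution satisfy
\[
-\log\int\sqrt{\dd\mathbb P_\vartheta\,\dd\mathbb P_{\vartheta'}}\asymp d(\vartheta,\vartheta')^2,
\qquad\vartheta,\vartheta'\in\Theta.
\]
\item Along every admissible sequence, $d(\tilde\vartheta,\vartheta)=O_p(1)$.
\item Suppose that the solution is stationary or that $\xi=0$, and let $\vartheta$ be an
interior point of $\Theta$. There is $c>0$, independent of the design, with the following property.
If $\vartheta'$ is obtained by adding $2c/r_i$ to the coordinate $i$ of $\vartheta$,
then every test between $\vartheta$ and $\vartheta'$ has an error probability of at least $1/4$.
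Hence no estimator of $\vartheta_i$ has a minimax rate faster than $r_i$,
even if the other coordinates are known.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop1}
If $M_2/M_1$ is bounded, then $r_b^2$ and $r_\mu^2$ have the orders in Table \ref{tab}.
\end{prop}

\begin{rmk}
Fix a spatial grid with $M_1\ge m_0$ and let $N\to\infty$ in the $Q_1$-model.
Then $r_b$ and $r_\mu$ diverge exactly when $\alpha\ge1/2$. In that case all five
coefficients are estimated consistently, in contrast to the one-dimensional result of \cite{HT}.
For $\alpha<1/2$, none of $\theta_0$, $\theta_2$ and $\sigma^2$ can be estimated consistently.
An informal explanation is that $X_t(y,z)$ resembles the sum of a fractional Brownian motion
with Hurst index $\alpha/2$ and a Brownian motion. The smoother part of such a sum is
identifiable when the two indices differ by at most $1/4$, see \cite{Che,vZ,CDM}.
\end{rmk}

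\subsection{Efficient estimation}
We now let $m\to\infty$, which only means that $N\to\infty$ and $M_1\to\infty$.
Put $\mathcal J=\mathcal R^{-1}\mathcal I\mathcal R^{-1}$.

\begin{thm}\label{th2}
For $m\ge m_0$, the eigenvalues of $\mathcal J$ are bounded above and away from zero.
Suppose that the solution is stationary or that $\xi=0$, and let $\vartheta$ stay in a compact
subset of the interior of $\Theta$. As $m\to\infty$, the laws of the observations satisfy,
for bounded $\uu$,
\[
\log\frac{\dd\mathbb P_{\vartheta+\mathcal R^{-1}\uu}}{\dd\mathbb P_\vartheta}
=\uu^\TT\Delta-\frac12\uu^\TT\mathcal J\uu+o_p(1),
\qquad\mathcal J^{-1/2}\Delta\dto N(0,I),
\]
under $\mathbb P_\vartheta$, where $\Delta$ does not depend on $\uu$.
\end{thm}

Let $\underline r$ be the smallest rate among the unknown coordinates and let
$\tau=\frac12\wedge\underline r^{-1/2}$.
With the Fisher information $I_\tau$ of $\mathbb L_\tau$ in the stationary model, define
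\[
\hat\vartheta=\tilde\vartheta+I_\tau(\tilde\vartheta)^{-1}\nabla\mathbb L_\tau(\tilde\vartheta).
\]

\begin{thm}\label{th3}
Along every admissible sequence with $m\to\infty$,
\[
\mathcal I(\vartheta)^{1/2}(\hat\vartheta-\vartheta)\dto N(0,I).
\]
\end{thm}

Theorem \ref{th3} allows the true value to vary along the sequence. By Theorem \ref{th2},
$\hat\vartheta$ therefore attains the H\'ajek--Le Cam local asymptotic minimax bound
\cite[Theorem II.12.1]{IH} for bounded continuous bowl-shaped losses.
It does so even when compared with estimators that know that $\xi=0$.

\begin{cor}\label{cor1}
Fix the coefficients and an initial value satisfying Assumption \ref{asm}, and let $m\to\infty$.
\begin{enumerate}
\item Let $F(\vartheta)$ be one of $\theta_0,\theta_1,\eta_1,\theta_2,\sigma^2$
and let $s_F^2=\nabla F^\TT\mathcal I^{-1}\nabla F$. Then
$(F(\hat\vartheta)-F(\vartheta))/s_F\dto N(0,1)$.
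The rate $1/s_F$ has order $r_b$ for $\theta_2$ and $\sigma^2$.
For $\theta_1$ and $\eta_1$ it has order $r_b$ if the coefficient is nonzero,
and order $\sqrt{NM}$ otherwise. For $\theta_0$ it has order $r_\mu$ in the $Q_1$-model
and order $r_g$ in the $Q_2$-model.
\item In the $Q_1$-model, if $M_1^2/N\to\infty$, then
\[
\begin{pmatrix}\sqrt{NM}(\hat\kappa-\kappa)\\\sqrt{NM}(\hat\eta-\eta)\\
N(\hat\theta_2-\theta_2)\\\sqrt N(\hat\theta_0-\theta_0)\end{pmatrix}
\dto N\Biggl(0,\diag\biggl(24,\ 24,\ \frac{16\pi\theta_2^3}{\pi^2/3-\zeta(3)},\
\frac2{\alpha^2\sum_{\ell\in\mathbb N^2}\lambda_\ell^{-2}}\biggr)\Biggr).
\]
\end{enumerate}
\end{cor}

\begin{rmk}
Lemma \ref{lem1} shows that $r_b^2\gtrsim r_\mu^2\gtrsim N\wedge M_1^2$.
Hence, for every design, each rate in \cite[Theorems 3.3 and 3.6]{TKU1} is improved in order.
In the $Q_1$-model, the rate $\sqrt N$ for $\theta_0$ needs $M_1/N^{1/\alpha}\to\infty$ in \cite{TKU3},
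whereas $M_1\gtrsim N^{(1-\alpha)/2}$ suffices for the square grids of Table \ref{tab}.
The variance $2\lambda_{1,1}^2/\alpha^2$ obtained there is larger than the one in
Corollary \ref{cor1}(2). The rate $N$ of \cite{TKU2} turns out to be optimal for $\theta_2$
and $\sigma^2$ in the regime treated there. In \cite[Remark 2]{TKU2}, $\theta_0$ is regarded as
not estimable in the $Q_2$-model. It is in fact estimable at the rate $\sqrt{\log m}$,
in agreement with the borderline case of \cite{HR}.
\end{rmk}

\begin{rmk}
Discarding the data before time $\tau$ removes the influence of the initial value at no
asymptotic cost. The search that defines $\tilde\vartheta$ is a theoretical device.
Any estimator with the property in Theorem \ref{th1}(2), rounded to the finite set, can replace it.
\end{rmk}

\section{Proofs}\label{sec4}
The following conventions are used.
\begin{enumerate}
\item[1.] The number $m$ is large. A term $o(1)$ tends to zero as $m\to\infty$,
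uniformly in the design and in $\vartheta\in\Theta$. In the lemmas all six coordinates are free.
Note that $\lambda_\ell\asymp\mu_\ell\asymp|\ell|^2$. We fix $c_0>0$ with
$\lambda_\ell\ge2c_0|\ell|^2$ and $c_0\le1/2$.
\item[2.] $\one=(1,1)$, $R=M_2\wedge\sqrt N$ and $Z_*=L^{1-\alpha}/M$.
Sums over $k$ run over $\KK$, and sums over $\ell$ run over $\Lambda_k$.
\item[3.] $\|f_k\|$ is the norm in $L^2([0,\pi N])$, and $\|f\|^2=\sum_k\|f_k\|^2$.
The cone $\mathcal C$ consists of the convergent sums of functions $c\varphi(\lambda,\cdot)$
with $c\ge0$ and $\lambda\ge4c_0$.
\item[4.] Symmetric matrices are compared in the Loewner order. We shall use that
\begin{equation}\label{trace}
\pm X\le A\ \text{ and }\ \pm Y\le B\quad\Longrightarrow\quad\tr XY\le\tr AB,
\end{equation}
which follows from $\tr(A-X)(B+Y)+\tr(A+X)(B-Y)\ge0$.
In particular, $\pm X\le A$ implies $\|X\|_\HS\le\|A\|_\HS\le\tr A$.
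\end{enumerate}

\subsection{Proofs of lemmas}
We start with the spectral densities. Let $Y_k=\sum_\ell|\ell|^{-2-2\alpha}$, $\nu_k=Y_k/Z_k$ and
\[
u_k(\omega)=\frac{Y_k}{Z(|k|,2|k|+\sqrt\omega)},\qquad
w_k(\omega)=\begin{cases}\ee^{-c_0|k|^2/N},&N\le L,\\1\wedge MZ_k\omega^{\alpha-1},&N>L.\end{cases}
\]
For $i=a,b,\mu,g$, in this order, define nonincreasing functions $w_k^i$ and constants $\bar w_k^i$ by
\[
w_k^i=1,\ w_k,\ u_k,\ (|k|^2+\omega)^{-1},\qquad\quad
\bar w_k^i=1,\ \ee^{-c_0|k|^2/N},\ |k|^{-2},\ |k|^{-2}.
\]

\begin{lem}\label{lem1}
\begin{enumerate}
\item We have $w_k^i\lesssim\bar w_k^i$, $\|w^i\|\asymp r_i$, $\|u_\one\|\asymp r_\mu$
and $\sum_k(\bar w_k^i)^2=o(r_i^2)$.
\item We have $m\lesssim r_\mu\lesssim\sqrt N\wedge r_b$ and $R^3m\lesssim r_b^2\lesssim NM$.
If $\alpha<1/2$, then $r_b^2\asymp R^3m$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $k$ is a shortest element of $\Lambda_k$. The number of $\ell\in\Lambda_k$ with
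$|\ell|\le r$ is $\lesssim(1+r/M_1)(1+r/M_2)$, and it has this order if $r\ge2|k|$.
Summation over dyadic shells gives $Y_k\asymp|k|^{-2-2\alpha}(1+|k|/M_1)$ and, for $r\ge2|k|$,
\begin{equation}\label{lattice}
\sum_{|\ell|\le r}|\ell|^{-2\alpha}\asymp Z(|k|,r),\qquad
\sum_{|\ell|>r}|\ell|^{-2-2\alpha}\lesssim\frac{(1+r/M_1)(1+r/M_2)}{r^{2+2\alpha}}
\lesssim\frac{Z(|k|,r)}{r^2}.
\end{equation}
Hence $u_k\lesssim|k|^{-2}$ and $L^{-1}\lesssim\nu_k\lesssim|k|^{-2}$.
Let $N>L$. Since $Z_k\ge Z_*$, we have $w_k=1$ for $\omega\le L$. For $\omega\ge L$ we have
\begin{equation}\label{high}
Z(|k|,2|k|+\sqrt\omega)\asymp Z_k+\omega^{1-\alpha}/M,\qquad u_k\asymp\nu_kw_k .
\end{equation}

The relations $\|w^a\|\asymp r_a$, $\|w\|\asymp r_b$ and $\|u_\one\|\asymp r_\mu$ follow from the
definitions. Next, $Z(1,1+\sqrt\omega)\le1+|k|/M_1+Z(|k|,2|k|+\sqrt\omega)$, so that
\[
u_k/u_\one\lesssim u_k(1+|k|/M_1)+Y_k\lesssim|k|^{-2}(1+|k|/M_1).
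\]
The right side has a bounded sum of squares because $\sum_k|k|^{-2}\lesssim\log M_1$.
Thus $\|u\|\asymp r_\mu$. Moreover $\|w_k^g\|^2\asymp|k|^{-2}\wedge N|k|^{-4}$, and therefore
\begin{equation}\label{gtail}
\sum_{|k|\le m}\|w_k^g\|^2\asymp\log m,\qquad\sum_{|k|\ge m/2}\|w_k^g\|^2\lesssim1 .
\end{equation}

The bounds $m\lesssim r_\mu\lesssim\sqrt N$ hold because $Z(1,r)\ge1$, with $Z(1,r)\lesssim1$ for $r\le2M_1$.
If $N\le L$, then $r_b^2=R^3m$ and the rest of (2) is clear.
If $N>L$, then $R^3m=LM\lesssim r_b^2\le NM$, and $u_\one\lesssim w_\one$ gives $r_\mu\lesssim r_b$.
If in addition $\alpha<1/2$, then
$MZ_k\lesssim M|k|^{-2\alpha}+MZ_*\lesssim L^{1-\alpha}(M/k_1k_2)^\alpha$, and so
\[
r_b^2\lesssim\sum_k(MZ_k)^{1/(1-\alpha)}\lesssim L\sum_k(M/k_1k_2)^{\alpha/(1-\alpha)}\lesssim LM .
\]
Finally, $\sum_k(\bar w_k^i)^2$ has order $M$, $Rm$, $1$, $1$ for $i=a,b,\mu,g$,
which is $o(r_i^2)$ in each case.
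\end{proof}

Let $S_k(\omega)=\sum_\ell|\ell|^{-2\alpha}\varphi(|\ell|^2,\omega)\in\mathcal C$.

\begin{lem}\label{lem2}
\begin{enumerate}
\item We have $f_k\asymp S_k\asymp\varphi(|k|^2,\omega)Z(|k|,2|k|+\sqrt\omega)$,
and the terms with $|\ell|\le2|k|+\sqrt\omega$ carry a fixed fraction of $f_k$.
\item For $i\in\{a,b,\mu,g\}$,
\[
|\partial_if_k|+|\partial_i^2f_k|\lesssim w_k^iS_k,\qquad
|\partial_\omega\partial_i\log f_k|\lesssim\bar w_k^i/(1+\omega).
\]
Every derivative of $f_k$ in $\psi$ of order at most two that involves $\mu$ or $g$ is $O(u_kS_k)$.
For $i\in\{a,b,\mu\}$, there is $q_k^i\in\mathcal C$ with $q_k^i\asymp w_k^iS_k$.
\item We have $-\partial_\mu\log f_k\asymp u_k$. If $|k|\le m$ and $\omega\le|k|^2$,
then $-\partial_g\log f_k\gtrsim|k|^{-2}$.
\item There is $K_1\ge1$ such that $\partial_b\log f_k\gtrsim w_k$ whenever
$N>L$, $\omega\ge K_1L$ and $Z_k\ge K_1Z_*$.
\end{enumerate}
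\end{lem}

\begin{proof}
Since $|\omega+2\pi Nj|\ge\omega$, the series for $\varphi$ shows that, for $\lambda\gtrsim1$,
\begin{equation}\label{phi}
\varphi\asymp\frac{1+\lambda/N}{\lambda^2+\omega^2},\qquad
0\le-\lambda\partial_\lambda\varphi\le\frac{2\lambda^2\varphi}{\lambda^2+\omega^2},\qquad
|\partial_\lambda^j\partial_\omega^{j'}\varphi|\lesssim\frac\varphi{(\lambda+\omega)^{j+j'}}.
\end{equation}
For $j=1,2$ and $j'=0,1$ we also have
\begin{equation}\label{phi2}
|(\lambda\partial_\lambda)^j\partial_\omega^{j'}(\lambda\varphi)|
\lesssim\ee^{-\lambda/2N}(1+\omega)^{-j'}\lambda\varphi .
\end{equation}
This follows from \eqref{phi} if $\lambda\le N$, and from
$P(x,t)=1+2\sum_{j\ge1}\ee^{-jx}\cos jt$ otherwise.

Let $r=2|k|+\sqrt\omega$. By \eqref{phi}, $\varphi(|\ell|^2,\omega)\asymp\varphi(|k|^2,\omega)$
for $|k|\le|\ell|\le r$, and $\varphi(|\ell|^2,\omega)\lesssim r^2|\ell|^{-2}\varphi(|k|^2,\omega)$
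for $|\ell|>r$. Now \eqref{lattice} gives (1). In the same way,
\[
q_k^\mu:=\sum_\ell|\ell|^{-2-2\alpha}\varphi(|\ell|^2,\omega)
\asymp Y_k\varphi(|k|^2,\omega)\asymp u_kS_k .
\]
Termwise differentiation and \eqref{phi} give all the assertions in (2) about $a$, $\mu$ and $g$,
with $q_k^a=S_k$. All terms of $-\partial_\mu f_k$ and of $-\partial_gf_k$ are nonnegative,
and $-\partial_\mu f_k\asymp q_k^\mu$. If $|k|\le m$ and $\omega\le|k|^2$, then
$f_k\asymp|k|^{-4-2\alpha}$ by (1), while $-\partial_\lambda\varphi(\lambda_k,\omega)\gtrsim|k|^{-6}$.
This proves (3).

It remains to treat $b$. With $a'=a+(p-1)b$ we have
\begin{equation}\label{pone}
f_k=\ee^{a'}\sum_\ell\frac{\mu_\ell^{-\alpha}}{\mu_\ell+g}\,\lambda_\ell\varphi(\lambda_\ell,\omega).
\end{equation}
If $N\le L$, then $a'=a$, and (2) follows from \eqref{phi2} with $q_k^b=w_kS_k$.

Let $N>L$. Then $\bar w_k^b\asymp1$, so the bound on $\partial_\omega\partial_b\log f_k$
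follows from \eqref{phi}. Put
$q_k^b=\sum_{|\ell|\le3M_2}|\ell|^{-2\alpha}\varphi(|\ell|^2,\omega)\gtrsim Z_*\varphi(L,\omega)$.
For $\omega\le L$, the remaining terms of $S_k$ are $O(Z_*\varphi(L,\omega))$ by \eqref{lattice}.
For $\omega\ge L$, we have $q_k^b\asymp Z_k\omega^{-2}$.
By (1) and \eqref{high}, $q_k^b\asymp w_kS_k$ in both cases.

Write $\Phi(\lambda)=\lambda^{-\alpha}\varphi(\lambda,\omega)$,
$\Psi_j=(\lambda\partial_\lambda)^{j-1}(\lambda\Phi)$ and
$\varrho_\ell=(1+g/\mu_\ell)^\alpha=1+O(|\ell|^{-2})$. As $p=1-\alpha$,
\[
f_k=\ee^a\theta_2\sum_\ell\varrho_\ell\Phi(\lambda_\ell),\qquad
\partial_b^jf_k=\ee^a\theta_2\sum_\ell\varrho_\ell\Psi_j'(\lambda_\ell),\quad j=1,2.
\]
The large $\ell$ cancel, because $\Psi_j'$ is the derivative of a function vanishing at infinity.
Indeed, take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$,
and set
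\[
F(x)=\chi(|x|/M_2)\Psi_j'\bigl(\theta_2(\pi^2|x|^2+\Gamma)\bigr),\qquad x\in\mathbb R^2 .
\]
By \eqref{phi}, $|\nabla^2F(x)|\lesssim(M_2+|x|)^{-2-2\alpha}\varphi(L,\omega)$.
The midpoint rule on the $2M_1\times2M_2$ rectangles centered at the points of $\Lambda_k$ gives
\[
\Bigl|\sum_\ell F(\ell)-\frac1{4M}\int F\Bigr|
\lesssim L\varphi(L,\omega)\sum_\ell(M_2+|\ell|)^{-2-2\alpha}\lesssim Z_*\varphi(L,\omega).
\]
In polar coordinates, the integral of $F$ over $|x|>3M_2$ equals
$-\Psi_j(\theta_2(9\pi^2L+\Gamma))/(\pi\theta_2)$. This value and the integral over
$|x|\le3M_2$ are both $O(L^{1-\alpha}\varphi(L,\omega))$.
Also $\sum_\ell|(\varrho_\ell-1)F(\ell)|\lesssim Z_*\varphi(L,\omega)$ by \eqref{lattice}. Hence
\begin{equation}\label{cancel}
\partial_b^jf_k=\ee^a\theta_2\sum_\ell\bigl(1-\chi(|\ell|/M_2)\bigr)\varrho_\ell\Psi_j'(\lambda_\ell)
+O(Z_*\varphi(L,\omega)).
\end{equation}
Since $|\Psi_j'|\lesssim\Phi$, this is $O(q_k^b)$, which completes (2).

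For $|\ell|\le3M_2$ and $\omega\ge K_1L$ with $K_1$ large, \eqref{phi} gives
$\Psi_1'=(1-\alpha+\lambda\partial_\lambda\log\varphi)\Phi\ge\frac{1-\alpha}2\Phi$ at $\lambda_\ell$.
The sum of $|\ell|^{-2\alpha}$ over $2M_2<|\ell|\le3M_2$ is $O(Z_*)$.
So \eqref{cancel} yields $\partial_bf_k\ge\omega^{-2}(cZ_k-CZ_*)$, and (4) follows after enlarging $K_1$.
\end{proof}

The next lemma shows that the effects of the four coordinates of $\psi$ cannot cancel one another.

\begin{lem}\label{lem3}
Let $\psi,\psi'$ come from $\Theta$, let $(\delta a,\delta b,\delta\mu,\delta g)=\psi'-\psi$,
and let $d_i=r_i|\delta i|$. Put $\delta_k=\log f_k(\cdot\,;\psi')-\log f_k(\cdot\,;\psi)$
and $\mathcal D=\|\delta\|$. Then $d_a+d_b+d_\mu+d_g\lesssim\mathcal D$.
\end{lem}

\begin{proof}
Integration along the segment from $\psi$ to $\psi'$ gives
\[
\delta_k=\bar\delta_k-\gamma_k'\,\delta g,\qquad
\bar\delta_k=\delta a+\beta_k\,\delta b-\gamma_k\,\delta\mu,
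\]
where $\beta_k$, $-\gamma_k$ and $-\gamma_k'$ are the averages of $\partial_i\log f_k$ for $i=b,\mu,g$.
By Lemma \ref{lem2}, $|\beta_k|\lesssim w_k$, $\gamma_k\asymp u_k$, $|\gamma_k'|\lesssim w_k^g$
and $\|\gamma'\|\gtrsim r_g$. In particular, $d_g\lesssim\mathcal D+d_a+d_b+d_\mu$.
As $|\delta g|=o(d_g)$, it suffices to prove
\begin{equation}\label{goal}
d_a+d_b+d_\mu\lesssim\mathcal D':=\mathcal D+|\delta g|.
\end{equation}
We only use points $(k,\omega)$ with $k=\one$, $k_2\ge R/2$ or $\omega\ge L$.
On this set $w^g$ has a bounded $L^2$-norm, by \eqref{gtail} and $M\le L$.
So the $L^2$-norm of $\bar\delta$ on it is $O(\mathcal D')$.
Restricting to $k_2\ge M_2/2$ and to $k=\one$, respectively, we get
\begin{equation}\label{two}
d_a\lesssim\mathcal D'+d_b+d_\mu,\qquad
d_\mu\lesssim\mathcal D'+M^{-1/2}d_a+\|w_\one\|\,|\delta b|.
\end{equation}
Let $K_2\ge K_1$ be a constant, to be chosen in Case 2.

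\emph{Case 1: $\alpha<1/2$ or $N\le K_2L$.}
Here $r_b^2\lesssim R^3m$ by Lemma \ref{lem1}. By \eqref{pone},
$\bar\delta_k=\delta a'+\beta_k'\delta b-\gamma_k\delta\mu$,
where $\beta_k'$ is a weighted average, over $\ell$ and over the segment, of
\[
x\partial_x\log P(x,t)=\frac{x(1-\cosh x\cos t)}{\sinh x\,(\cosh x-\cos t)},
\qquad x=\frac{\lambda_\ell}N,\quad t=\frac\omega N .
\]
This expression is nonnegative for $t\ge\pi/2$.
It is at most $-x/(3\sinh x)$ for $t\le c(1\wedge x)$ with a small constant $c$.
The set $\mathcal K=\{k\in\KK:k_1\le R,\ R/2\le k_2<R\}$ has $\asymp Rm$ elements.
For $k\in\mathcal K$, we have $\beta_k'\ge0$ on $[\pi N/2,\pi N]$.
For a small constant $c'$, we have $-\beta_k'\gtrsim1$ on $[0,c'R^2]$.
Indeed, all terms are negative there, and those with $|\ell|\le4R$ have bounded $x$
and carry a fixed fraction of the weight, by Lemma \ref{lem2}(1).

Both $\mathcal K\times[\pi N/2,\pi N]$ and $\mathcal K\times[0,c'R^2]$ have measure $\gtrsim R^3m$,
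and $\gamma_k\lesssim R^{-2}$ on them. Subtracting the means of $\bar\delta$ over these two sets
eliminates $\delta a'$ and gives
$|\delta b|\lesssim(R^3m)^{-1/2}\mathcal D'+R^{-2}|\delta\mu|$.
Thus $d_b\lesssim\mathcal D'+|\delta\mu|=\mathcal D'+o(d_\mu)$.
Together with \eqref{two} and $\|w_\one\|\lesssim r_b$, this proves \eqref{goal}.

\emph{Case 2: $\alpha\ge1/2$ and $N>K_2L$.}
Put $w_*=(L/N)^{1-\alpha}$ and $\Omega=[K_1L,\pi N]$.
For $k_2\ge M_2/2$ and $\omega\ge\pi N/2$ we have $w_k\lesssim w_*$ and,
by \eqref{high}, $u_k\lesssim w_*/L$. The mean of $\bar\delta$ over this set gives
\begin{equation}\label{da}
|\delta a|\le C\mathcal D'/\sqrt{NM}+Cw_*(|\delta b|+|\delta\mu|/L).
\end{equation}
Call $k$ good if $|k|\le\epsilon M_2$. Since $\alpha\ge1/2$, the integral in $Z_k$ shows that
$Z_k\gtrsim Z_*\log(1/\epsilon)$ for good $k$. For small $\epsilon$, Lemma \ref{lem2}(4) then gives
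\[
\beta_k\ge c_1w_k,\qquad w_k\ge c_2\bigl(1\wedge w_*\log(1/\epsilon)\bigr)
\qquad(k\text{ good},\ \omega\in\Omega),
\]
where $c_1$, $c_2$ and $C$ do not depend on $\epsilon$ or $K_2$.
Fix $\epsilon$ small and then $K_2$ large, so that $Cw_*\le c_1w_k/2$ at these points.
Insert \eqref{da} into $\beta_k\delta b=\bar\delta_k-\delta a+\gamma_k\delta\mu$.
Using $\nu_k\gtrsim1/L$ and \eqref{high}, we obtain
\begin{equation}\label{good}
w_k|\delta b|\lesssim|\bar\delta_k|+\mathcal D'/\sqrt{NM}+\nu_kw_k|\delta\mu|
\qquad(k\text{ good},\ \omega\in\Omega).
\end{equation}

As $w_k\asymp1$ on $[0,2K_1L]$, we have $\|w_k\|_{L^2(\Omega)}\asymp\|w_k\|$.
A fixed fraction of all $k$ are good. The other $k$ satisfy $Z_k\lesssim Z_*$, so each of them
contributes to $\|w\|^2$ at most a constant times as much as any good $k$.
Taking $L^2$-norms in \eqref{good} therefore gives
\begin{equation}\label{db}
d_b\lesssim\mathcal D'+d_\mu .
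\end{equation}

Finally, let $k^*=(K,K)$ for a large integer $K$. This point is good and $K<M_1$ once $m$ is large.
With constants independent of $K$, we have
$Z_\one\lesssim1+Z_{k^*}\lesssim K^{2\alpha}Z_{k^*}$, $Y_{k^*}\asymp K^{-2-2\alpha}$ and $Y_\one\asymp1$.
Hence $w_\one\lesssim K^{2\alpha}w_{k^*}$ and $\nu_{k^*}\lesssim K^{-2}\nu_\one$.
Take the $L^2(\Omega)$-norm of \eqref{good} at $k^*$, and multiply by
$\|w_\one\|/\|w_{k^*}\|_{L^2(\Omega)}$. Since $\nu_\one\|w_\one\|\lesssim\|u_\one\|$ by \eqref{high}, we find
\[
\|w_\one\|\,|\delta b|\lesssim K^{2\alpha}\mathcal D'+K^{-2}d_\mu .
\]
For large $K$, the second inequality in \eqref{two} becomes $d_\mu\lesssim\mathcal D'+M^{-1/2}d_a$.
With \eqref{db} and the first inequality in \eqref{two}, this proves \eqref{goal}.
\end{proof}

We now pass to covariance matrices. Suppose that the stationary solution is observed at $n$
consecutive times with step $1/N$, where $N/3\le n\le3N$.
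Let $H_1$ and $H_2$ be the diagonal matrices that multiply the data at interior grid points by
$(y-\frac12)/2$ and $(z-\frac12)/2$, and let $H=\kappa H_1+\eta H_2$.
By \eqref{alias}, the data divided by $\sqrt M$ have covariance matrix
\[
V(\vartheta)=\ee^{-H}\Sigma(\psi)\ee^{-H},\qquad\Sigma=\bigoplus_kT(f_k)
\]
in the discrete sine basis, where
$T(f)_{ii'}=\pi^{-1}\int_0^{\pi N}f(\omega)\cos(\omega(i-i')/N)\,\dd\omega$.
For $0\le j<n$, let $\omega_j=\pi jN/n$ and let $\vv_j$ be the unit vector proportional to
$(\cos(\pi j(i-\frac12)/n))_{i=1}^n$. These vectors form an orthonormal basis. Put
\[
T^\circ(f)=N\sum_jf(\omega_j)\vv_j\vv_j^\TT .
\]
Both $T$ and $T^\circ$ are linear and preserve order.

\begin{lem}\label{lem4}
For $f\in\mathcal C$, we have $T^\circ(f)\lesssim T(f)\le T^\circ(f)$.
Let $E(\lambda)=(T^\circ-T)(\varphi(\lambda,\cdot))$ for $\lambda\ge4c_0$.
There is a matrix $\hat E(\lambda)\ge0$ such that
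$\pm(\lambda\partial_\lambda)^sE(\lambda)\lesssim\hat E(\lambda)$ for $s=0,1,2$, and
\begin{equation}\label{Ehat}
\vv_j^\TT\hat E(\lambda)\vv_j\lesssim
N\varphi(\lambda,\omega_j)\,\ee^{-\lambda/2N}\frac\lambda{\lambda^2+\omega_j^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho=\ee^{-\lambda/N}$, so that $1-\rho^n\gtrsim1$. Put
$G=2\lambda T(\varphi(\lambda,\cdot))=(\rho^{|i-i'|})$ and $G^\circ=2\lambda T^\circ(\varphi(\lambda,\cdot))$.
The matrix $G^\circ$ has the eigenvalues $P(\lambda/N,\pi j/n)$.
Extending $\vv_j$ evenly and $2n$-periodically, one sees that
$G^\circ_{ii'}=\sum_{s\in\mathbb Z}(\rho^{|i-i'+2ns|}+\rho^{|i+i'-1+2ns|})$.
Summing these geometric series gives
\[
E(\lambda)=\sum_\pm\mathbf b_\pm\mathbf b_\pm^\TT,\qquad
\mathbf b_\pm(i)=\frac{\rho^{i-1/2}\pm\rho^{n-i+1/2}}{2\sqrt{\lambda(1\mp\rho^n)}} .
\]
In particular, $G\le G^\circ$ and the entries of $G^\circ$ are bounded.
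The $\vv_j$ are the eigenvectors of the Neumann second difference matrix $\mathcal L$,
with eigenvalues $2-2\cos(\pi j/n)$. Hence
$(G^\circ)^{-1}=((1-\rho)^2I+\rho\mathcal L)/(1-\rho^2)$.
Comparison with the tridiagonal inverse of $G$ gives
$G^{-1}=(G^\circ)^{-1}+\frac\rho{1+\rho}\Pi$, where $\Pi=\diag(1,0,\dots,0,1)$.
Since $\Pi\le\tr(G^\circ\Pi)(G^\circ)^{-1}\lesssim(G^\circ)^{-1}$, we get $G^\circ\lesssim G$.
The first assertion follows by linearity.

Another geometric sum gives
\[
\vv_j^\TT\mathbf b_\pm=c_{j,\pm}\,\frac{1-(-1)^j\rho^n}{\sqrt{\lambda(1\mp\rho^n)}}\,
\frac{\sqrt\rho}{1+\rho}\,2N\lambda\varphi(\lambda,\omega_j),
\]
where $c_{j,\pm}=O(n^{-1/2})$ does not depend on $\lambda$.
By \eqref{phi}, the square of $\vv_j^\TT(\lambda\partial_\lambda)^s\mathbf b_\pm$
is $O((1+\lambda/N)^4\rho N\lambda\varphi^2)$ for $s\le2$, and this is bounded by the right side of \eqref{Ehat}.
So we may take for $\hat E$ the sum of $\mathbf b\mathbf b^\TT$ over the six vectors
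$\mathbf b=(\lambda\partial_\lambda)^s\mathbf b_\pm$.
\end{proof}

Let $\Sigma^\circ=\bigoplus_kT^\circ(f_k)$, $E=\Sigma^\circ-\Sigma$ and
$[X]=(\Sigma^\circ)^{-1/2}X(\Sigma^\circ)^{-1/2}$.
By Lemmas \ref{lem2} and \ref{lem4}, the matrices $\Sigma(\psi)$ and $\Sigma^\circ(\psi')$ are
comparable for all $\psi,\psi'$. Replacing $\Sigma^\circ$ by any of them changes the norms
of $[X]$ only by bounded factors.

\begin{lem}\label{lem5}
For $i,i'\in\{a,b,\mu,g\}$, the following hold.
\begin{enumerate}
\item $\|[\partial_i\Sigma]\|_\op\lesssim1$, $\|[\partial_i\Sigma]\|_\HS\lesssim r_i$
and $\|[\partial_i\partial_{i'}\Sigma]\|_\HS\lesssim r_i\vee r_{i'}$.
\item $\|[\partial_iE]\|_\HS=o(r_i)$.
\item $\frac12\tr(\Sigma^{-1}\partial_i\Sigma\,\Sigma^{-1}\partial_{i'}\Sigma)
=\frac nN\mathcal I_{ii'}+o(r_ir_{i'})$.
\end{enumerate}
\end{lem}

\begin{proof}
Monotonicity of $w_k^i$, Lemma \ref{lem1} and the Cauchy--Schwarz inequality give
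\begin{equation}\label{sums}
\sum_{k,j}w_k^i(\omega_j)^2\lesssim r_i^2,\qquad
\sum_{k,j}\frac{\bar w_k^iw_k^i(\omega_j)}{1+j}=o(r_i^2).
\end{equation}
If $|f|\lesssim q\in\mathcal C$, then Lemma \ref{lem4} gives
\begin{equation}\label{major}
\pm T(f)\lesssim T^\circ(q),\qquad\pm(T^\circ-T)(f)\lesssim T^\circ(q).
\end{equation}
By Lemma \ref{lem2}(2), \eqref{trace}, \eqref{sums} and $r_\mu\lesssim r_b$, this proves (1),
except for the Hilbert--Schmidt bounds on $\partial_g\Sigma$ and $\partial_g^2\Sigma$.

The $k$th block of $E$ is $E_k=\ee^{a+pb}\sum_\ell\mu_\ell^{-\alpha}E(\lambda_\ell)$.
Each of $\pm\partial_\mu E_k$, $\pm\partial_gE_k$ and $\pm\partial_g^2E_k$ is
$\lesssim\sum_\ell|\ell|^{-2-2\alpha}\hat E(\lambda_\ell)$.
By \eqref{Ehat}, the normalized trace of this sum is
$\lesssim\sum_j(|k|^4+j^2)^{-1}\lesssim|k|^{-2}$. Hence $[\partial_\mu E]$, $[\partial_gE]$ and
$[\partial_g^2E]$ have bounded Hilbert--Schmidt norms. This proves (2) for $\mu$ and $g$.
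It also completes (1), because $[\partial_g\Sigma^\circ]$ and $[\partial_g^2\Sigma^\circ]$ are
diagonal with entries $O(w_k^g(\omega_j))$.

For $i=a,b$ we have $\pm\partial_iE_k\lesssim\sum_\ell|\ell|^{-2\alpha}\hat E(\lambda_\ell)$.
By \eqref{Ehat}, the normalized diagonal entries of this sum are $O(\bar w_k^i/(1+j))$.
By \eqref{major}, we also have $\pm[\partial_iE_k]\lesssim\diag(w_k^i(\omega_j))$.
Apply \eqref{trace} with these two different majorants.
It bounds $\|[\partial_iE]\|_\HS^2$ by a multiple of the second sum in \eqref{sums}, which proves (2).

For (3), let $F=[\Sigma]^{-1}-I$. Since $[\Sigma]=I-[E]$ and $0\le[E]\le(1-c)I$,
the matrix $F$ is bounded and $F^2\lesssim[E]$. So the diagonal entries of $F^2$ are $O(1/(1+j))$.
With $G_i=[\partial_i\Sigma^\circ]=\diag(\partial_i\log f_k(\omega_j))$, we have
\[
[\Sigma]^{-1}[\partial_i\Sigma]=G_i+FG_i-(I+F)[\partial_iE].
\]
The last two terms have Hilbert--Schmidt norm $o(r_i)$, by \eqref{sums} and (2).
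The left side of (3) is thus $\frac12\tr G_iG_{i'}+o(r_ir_{i'})$.
Finally, Lemmas \ref{lem1}(1) and \ref{lem2}(2) give
\begin{equation}\label{step}
\sum_{k,j}\int_{\omega_j}^{\omega_{j+1}}
|\partial_i\log f_k(\omega)-\partial_i\log f_k(\omega_j)|^2\dd\omega
\lesssim\sum_k(\bar w_k^i)^2=o(r_i^2),
\end{equation}
where $\omega_n=\pi N$. As $\omega_{j+1}-\omega_j=\pi N/n$, (3) follows.
\end{proof}

\begin{lem}\label{lem6}
For $s=1,2$, the matrix $A_s=\Sigma^{-1/2}H_s\Sigma^{1/2}$ satisfies
\[
\|A_s\|_\op^2\lesssim M,\qquad\|A_s\|_\HS^2=\frac{nM}{48}(1+o(1)),\qquad
\tr A_s^2=\frac{nM}{48}(1+o(1)).
\]
\end{lem}

\begin{proof}
We take $s=1$; the proof for $s=2$ is the same. The last claim holds because $\tr A_1^2=\tr H_1^2$.
In the sine basis, $H_1$ acts only on the index $k_1$. Its entries $h_{jj'}$, $1\le j,j'<M_1$,
vanish for even $j-j'$. For odd $j-j'$, summing the trigonometric series gives
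\[
h_{jj'}=-\frac{\sin(\pi j/M_1)\sin(\pi j'/M_1)}
{4M_1^2\sin^2\frac{\pi(j-j')}{2M_1}\,\sin^2\frac{\pi(j+j')}{2M_1}} .
\]
Hence $|h_{jj'}|\lesssim|j-j'|^{-2}$, and $|h_{jj'}|\lesssim j'/j^3$ for $j'\le j/2$.

Let $k=(j,k_2)$ and $k'=(j',k_2)$. Pair $\ell\in\Lambda_k$ with $\ell'=\ell-k+k'\in\Lambda_{k'}$.
Then $|\ell_1|\le(1+|j-j'|/j')|\ell_1'|$. Since $\varphi$ decreases and $\lambda^2\varphi$
increases in $\lambda$, we obtain
\[
f_{k'}\le c_{jj'}f_k,\qquad T(f_{k'})\le c_{jj'}T(f_k),\qquad
c_{jj'}=(1+C|j-j'|/j')^{4+2\alpha}.
\]
Splitting the sum at $j'=j/2$ and using $\alpha<1$, we find
\[
\sum_{j,j'}h_{jj'}^2(c_{jj'}-1)\lesssim\sum_{j\ne j'}\frac1{j'|j-j'|^3}+\sum_jj^{2\alpha-2}=o(M_1).
\]
The $(k,k')$ block of $A_1$ is $h_{jj'}T(f_k)^{-1/2}T(f_{k'})^{1/2}$, whose squared operator norm is
at most $h_{jj'}^2c_{jj'}$. Therefore
$\|A_1\|_\op^2\le\sum_{j,j'}h_{jj'}^2c_{jj'}\lesssim M_1$ and
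$\|A_1\|_\HS^2\le\tr H_1^2+o(nM)$. The reverse bound is $\|A_1\|_\HS^2\ge\tr A_1^2$.
\end{proof}

\subsection{Proofs of Theorem \ref{th1} and Proposition \ref{prop1}}
For positive definite $V,V'$, let $h(V,V')^2$ be minus the logarithm of the Hellinger affinity of
$N(0,V)$ and $N(0,V')$. If $\rho_j$ are the eigenvalues of $V^{-1}V'$, then
\begin{equation}\label{h}
2h(V,V')^2=\log\det\frac{V+V'}2-\frac12\log\det(VV')=\sum_j\log\cosh\frac{\log\rho_j}2 .
\end{equation}
The function $h$ is invariant under congruence. By Sra \cite[Theorem 3.1]{Sra}, it is a metric.

\begin{proof}[\bf Proof of Theorem \ref{th1}]
(1) We prove $h(V(\vartheta),V(\vartheta'))\asymp d(\vartheta,\vartheta')$ for all $N/3\le n\le3N$.
The congruence $X\mapsto\Sigma^{-1/2}\ee^HX\ee^H\Sigma^{-1/2}$ maps $V$ to $I$ and
\begin{equation}\label{first}
\partial_\kappa V\mapsto-A_1-A_1^\TT,\qquad\partial_\eta V\mapsto-A_2-A_2^\TT,\qquad
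\partial_iV\mapsto\Sigma^{-1/2}\partial_i\Sigma\,\Sigma^{-1/2}
\end{equation}
for $i\in\{a,b,\mu,g\}$. By Lemmas \ref{lem5} and \ref{lem6},
$\|V^{-1/2}\partial_iV\,V^{-1/2}\|_\HS\lesssim r_i$ for all six coordinates.
By \eqref{h}, the $h$-speed of a curve $V_t$ is $\frac14\|V_t^{-1/2}\dot V_tV_t^{-1/2}\|_\HS$.
Integration along the segment gives $h\lesssim d$.

For the converse, let $\Sigma'=\Sigma(\psi')$, let $\bar H=(\kappa'-\kappa)H_1+(\eta'-\eta)H_2$,
and write $h$ for $h(V(\vartheta),V(\vartheta'))$.
The reflection $(y,z)\mapsto(1-y,1-z)$ is diagonal in the sine basis.
It commutes with $\Sigma$ and $\Sigma'$ and anticommutes with $\bar H$. Hence
\[
h=h(\Sigma,\ee^{-\bar H}\Sigma'\ee^{-\bar H})=h(\Sigma,\ee^{\bar H}\Sigma'\ee^{\bar H}),
\qquad\text{and so}\qquad2h\ge h(\Sigma',\ee^{2\bar H}\Sigma'\ee^{2\bar H}).
\]
For the last pair, the $\sqrt{\rho_j}$ are the singular values of
$\Sigma'^{-1/2}\ee^{2\bar H}\Sigma'^{1/2}$, whose eigenvalues are those of $\ee^{2\bar H}$.
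By Weyl's theorem \cite[Theorem II.3.6]{Bha}, the logarithms of the singular values of an invertible
matrix majorize the logarithms of the moduli of its eigenvalues. As $\log\cosh$ is convex,
\[
8h^2\ge\tr\log\cosh(2\bar H)\gtrsim NM\bigl(|\kappa'-\kappa|^2+|\eta'-\eta|^2\bigr).
\]
The upper bound already proved now gives $h(\ee^{-\bar H}\Sigma'\ee^{-\bar H},\Sigma')\lesssim h$,
so that $h(\Sigma,\Sigma')\lesssim h$.

Since $\Sigma\asymp\Sigma'$, \eqref{h} shows that $h(\Sigma,\Sigma')\asymp\|[\Sigma'-\Sigma]\|_\HS$.
Put $d_\psi=d_a+d_b+d_\mu+d_g$, in the notation of Lemma \ref{lem3}.
Integrating Lemma \ref{lem5}(2) and \eqref{step} along the segment, we obtain
\[
\|[\Sigma'-\Sigma]\|_\HS\ge c\Bigl(\sum_{k,j}\delta_k(\omega_j)^2\Bigr)^{1/2}-o(d_\psi)
\ge c'\mathcal D-o(d_\psi).
\]
By Lemma \ref{lem3}, the right side is $\gtrsim d_\psi$ for $m\ge m_0$. This proves (1).

(2) First let the solution be stationary. The finite set contains a point $\vartheta_1$ with
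$d(\vartheta_1,\vartheta)\le1$. For this pair, $h\lesssim1$ and \eqref{h} give
$\sum_j(\log\rho_j)^2\lesssim1$. Thus $\mathbb L_{1/2}(\vartheta_1)-\mathbb L_{1/2}(\vartheta)$
has bounded mean and variance. For any $\vartheta'$, Markov's inequality and (1) give
\[
\mathbb P_\vartheta\bigl(\mathbb L_{1/2}(\vartheta')-\mathbb L_{1/2}(\vartheta)\ge-t\bigr)
\le\ee^{t/2-cd(\vartheta,\vartheta')^2}.
\]
At most $Cj^6$ points of the finite set lie within distance $j\ge1$ of $\vartheta$. Therefore
\[
\mathbb P_\vartheta(d(\tilde\vartheta,\vartheta)>t)
\lesssim t^{-1}+\ee^{t/2}\sum_{j\ge t}j^6\ee^{-c(j-1)^2},
\]
which tends to zero uniformly as $t\to\infty$.

For a general initial value, condition on $\xi$. The $x_\ell(1/2)$ are then independent
$N(\ee^{-\lambda_\ell/2}\xi_\ell,s_\ell(1-\ee^{-\lambda_\ell}))$ variables.
Their joint law has a density with respect to the stationary law, with second moment
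\[
\prod_{\ell\in\mathbb N^2}(1-\ee^{-2\lambda_\ell})^{-1/2}
\exp\frac{\ee^{-\lambda_\ell}\xi_\ell^2}{s_\ell(1+\ee^{-\lambda_\ell})}
\le C\exp(C\|\xi\|_{L^2}^2).
\]
By the Markov property, this is also the density for the path on $[1/2,1]$.
The Cauchy--Schwarz inequality transfers the bound from the stationary case.

(3) Let $X$ be stationary on $[-1,1]$. The odd part $(X_t-X_{-t})/\sqrt2$, $t\in[0,1]$, has
coordinates with covariance $s_\ell(\ee^{-\lambda_\ell|t-t'|}-\ee^{-\lambda_\ell(t+t')})$.
It therefore has the law of the solution with $\xi=0$.
So in both cases the data can be represented as a function of stationary data with $n\le2N+1$.
By the upper bound in (1), the two laws are within total variation distance $1/2$ if $c$ is small.
This gives the claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
For bounded $M_2/M_1$, we have $Z(1,1+\sqrt\omega)\asymp1+\omega^{1-\alpha}/M$ and
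$Z_k\asymp|k|^{-2\alpha}$. Let $J(x)=\int_0^N(1\wedge x\omega^{\alpha-1})^2\dd\omega$.
Then $r_\mu^2\asymp J(M)$. If $x\ge N^{1-\alpha}$, then $J(x)=N$. If $1\le x\le N^{1-\alpha}$,
then $J(x)$ has order $x^{1/(1-\alpha)}$, $x^2\log(\ee N/x^2)$ or $x^2N^{2\alpha-1}$,
according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. This gives the rows for $r_\mu$.

For $M\gtrsim N$ we have $r_b^2\asymp N^2$, and for $\alpha<1/2$ we use Lemma \ref{lem1}(2).
In the remaining cases $r_b^2\asymp\sum_{j\le M}J(Mj^{-\alpha})$.
The terms with $j\le j_0=(MN^{\alpha-1})^{1/\alpha}$ equal $N$.
For $\alpha>1/2$, the other terms have order $M^2N^{2\alpha-1}j^{-2\alpha}$,
so the sum has order $M^2N^{2\alpha-1}$ if $j_0\le1$ and $Nj_0$ if $j_0\ge1$.
For $\alpha=1/2$, they have order $M^2j^{-1}\log(\ee j/j_0)$,
so the sum has order $M^2\log M\log N$ if $j_0\le1$ and $M^2\log^2(\ee N/M)$ if $j_0\ge1$.
\end{proof}

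\subsection{Proofs of Theorems \ref{th2} and \ref{th3} and Corollary \ref{cor1}}
For stationary data with $N/3\le n\le3N$, put
\[
\bar V(\uu)=V(\vartheta)^{-1/2}V(\vartheta+\mathcal R^{-1}\uu)V(\vartheta)^{-1/2},
\qquad B_i=\partial_{u_i}\bar V(0).
\]
Under the congruence in \eqref{first}, a second derivative of $V$ that involves $\kappa$ or $\eta$
becomes a sum of at most four products. One factor of each product is some $A_s$ or $A_s^\TT$.
The other is a matrix of the same kind or $\Sigma^{-1/2}\partial_i\Sigma\,\Sigma^{-1/2}$.
Lemmas \ref{lem5} and \ref{lem6} and $\underline r\lesssim\sqrt N$ thus give, for all coordinates,
\[
\|V^{-1/2}\partial_iV\,V^{-1/2}\|_\op\lesssim\frac{r_i}{\underline r},\qquad
\|V^{-1/2}\partial_i\partial_{i'}V\,V^{-1/2}\|_\HS\lesssim\frac{r_ir_{i'}}{\underline r}.
\]
We integrate these bounds along segments. For bounded $\uu$, this yields
$\|B_i\|_\HS=O(1)$ and
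\begin{equation}\label{local}
\begin{gathered}
\|\bar V(\uu)-I\|_\op+\|\partial_{u_i}\bar V(\uu)\|_\op=O(1/\underline r),\\
\Bigl\|\bar V(\uu)-I-\sum_iu_iB_i\Bigr\|_\HS+\|\partial_{u_i}\bar V(\uu)-B_i\|_\HS=O(1/\underline r).
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{info}
\frac12\tr B_iB_{i'}=\frac nN\mathcal J_{ii'}+o(1).
\end{equation}
For the coordinates of $\psi$, this is Lemma \ref{lem5}(3).
For $i=i'\in\{\kappa,\eta\}$, it follows from Lemma \ref{lem6} and
$\frac12\|A_s+A_s^\TT\|_\HS^2=\|A_s\|_\HS^2+\tr A_s^2$.
The other entries vanish, because each of the reflections $y\mapsto1-y$ and $z\mapsto1-z$
changes the sign of one $A_s$ and preserves the other matrices in \eqref{first}.

Let $\mathbf Z\sim N(0,I)$ be the data standardized by $V(\vartheta)^{-1/2}$, and let
$\Delta_i=\frac12(\mathbf Z^\TT B_i\mathbf Z-\tr B_i)$.
A linear combination of the $\Delta_i$ is a weighted sum of independent centered $\chi^2_1$ variables.
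Its variance is given by \eqref{info}, and its weights are $O(1/\underline r)$.
By Lyapunov's theorem, $\Delta$ is asymptotically $N(0,\frac nN\mathcal J)$.

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Lemmas \ref{lem1} and \ref{lem2} show that $\mathcal J$ is bounded.
Letting $\psi'\to\psi$ in Lemma \ref{lem3}, applied to a slightly larger parameter set,
shows that $\mathcal J\gtrsim I$. In the stationary case, put $W=\bar V(\uu)-I$.
By \eqref{local}, the log-likelihood ratio is
\[
-\frac12\log\det(I+W)-\frac12\mathbf Z^\TT\bigl((I+W)^{-1}-I\bigr)\mathbf Z
=\frac12(\mathbf Z^\TT W\mathbf Z-\tr W)-\frac14\tr W^2+o_p(1).
\]
The expansion follows from \eqref{local} and \eqref{info} with $n=N+1$.

For $\xi=0$, take $n=2N+1$. As in the proof of Theorem \ref{th1}(3), the covariance matrix of the
data is the restriction of $V$ to the vectors that are odd under time reversal.
This subspace is spanned, in each block, by the $\vv_j$ with odd $j$.
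It is invariant under $\Sigma$, $\Sigma^\circ$, $E$ and $H_s$ for all parameter values.
Hence all the upper bounds used for \eqref{local} and \eqref{info} remain valid for the restrictions.
In Lemma \ref{lem6} the dimension $n$ becomes $N$, and in Lemma \ref{lem5}(3) the Riemann sum
runs over odd $j$ and has mesh $\pi(1+o(1))$. So \eqref{info} holds with $n/N$ replaced by $1$,
and the same argument applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
We use the observations with $t_i\ge\tau$, so that $n/N\to1$.
Let $\uu$ be a bounded deterministic sequence with $\vartheta_\uu=\vartheta+\mathcal R^{-1}\uu\in\Theta$,
and put $C_i=\bar V(\uu)^{-1}\partial_{u_i}\bar V(\uu)\bar V(\uu)^{-1}$. For stationary data,
\[
r_i^{-1}\partial_i\mathbb L_\tau(\vartheta_\uu)
=\frac12(\mathbf Z^\TT C_i\mathbf Z-\tr C_i)-\frac12\tr C_i(\bar V(\uu)-I).
\]
By \eqref{local}, $\|C_i-B_i\|_\HS\to0$ and $\|C_i\|_\op=O(1/\underline r)$. With \eqref{info} we get
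\begin{equation}\label{score}
\mathcal R^{-1}\nabla\mathbb L_\tau(\vartheta_\uu)=\Delta-\mathcal J\uu+o_p(1),\qquad
\mathcal R^{-1}I_\tau(\vartheta_\uu)\mathcal R^{-1}=\mathcal J+o(1).
\end{equation}

Now let $\xi$ be arbitrary, and construct a stationary solution with the same noise.
For either initial value $\xi'$, the standardized data are $\mathbf Z^0+\mathbf m(\xi')$.
Here $\mathbf Z^0$ comes from the solution started at zero, is independent of $\xi'$,
and has covariance at most $I$. The vector $\mathbf m(\xi')$ is the standardized sample of
$\sum_{\ell\in\mathbb N^2}\ee^{-\lambda_\ell t}\xi_\ell'e_\ell$.
Let $\mathbf m_\ell$ be the standardized sample of $\ee^{-\lambda_\ell(t-\tau)}e_\ell$.
Conditioning the stationary solution on its value at time $\tau$ shows that
$\sum_{\ell\in\mathbb N^2}s_\ell\mathbf m_\ell\mathbf m_\ell^\TT\le I$.
By the Cauchy--Schwarz inequality,
\[
|\mathbf m(\xi')|^2\le\sum_{\ell\in\mathbb N^2}\frac{\ee^{-2\lambda_\ell\tau}\xi_\ell'^2}{s_\ell}
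=O_p(\tau^{-1-\alpha}).
\]
Indeed, the sum is $O(\tau^{-1-\alpha}\|\xi\|_{L^2}^2)$ for $\xi'=\xi$,
and it has mean $O(\tau^{-1})$ for the stationary initial value.
Adding $\mathbf m=\mathbf m(\xi')$ to $\mathbf Z^0$ changes the quadratic form by
\[
\mathbf m^\TT C_i\mathbf m+2\mathbf m^\TT C_i\mathbf Z^0
=O_p(\tau^{-1-\alpha}/\underline r)=O_p(\underline r^{-(1-\alpha)/2})=o_p(1),
\]
as one sees by conditioning on $\xi'$. So \eqref{score} holds for the actual data,
with $\Delta$ computed from the coupled stationary solution.

By Theorem \ref{th1}(2), $\tilde\uu=\mathcal R(\tilde\vartheta-\vartheta)$ is tight.
In any fixed ball it can take only a bounded number of deterministic values.
Hence \eqref{score} also holds with $\uu=\tilde\uu$, and
\[
\mathcal R(\hat\vartheta-\vartheta)
=\tilde\uu+(\mathcal J+o_p(1))^{-1}(\Delta-\mathcal J\tilde\uu+o_p(1))
=\mathcal J^{-1}\Delta+o_p(1).
\]
Thus $\mathcal J^{1/2}\mathcal R(\hat\vartheta-\vartheta)\dto N(0,I)$.
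The matrices $\mathcal J^{1/2}\mathcal R$ and $\mathcal I^{1/2}$ differ by an orthogonal factor
on the left, which proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
(1) We have $\theta_2=\ee^b$, $\theta_1=\kappa\ee^b$, $\eta_1=\eta\ee^b$ and
\[
\theta_0=\ee^b\Bigl(\frac{\kappa^2+\eta^2}4-\mu-g\Bigr),\qquad
\log\sigma^2=a+p'b+\frac{\kappa+\eta}2,
\]
where $p'=p+\alpha$ in the $Q_1$-model and $p'=p$ in the $Q_2$-model.
Since $\mathcal J\asymp I$, we have $s_F^2\asymp\sum_i(\partial_iF)^2/r_i^2$.
The stated orders follow from $r_g\lesssim r_\mu\lesssim r_b\lesssim r_a$.
In each case the remainder in the first order Taylor expansion of $F$ is $o_p(s_F)$,
so Theorem \ref{th3} applies.

(2) Here $p=1$, $r_b=N$ and $r_\mu^2\asymp N$. Fix $K$. For $|k|^2\le KN$, the terms with $\ell\ne k$
contribute $O(N^{-1}M_1^{-2-2\alpha})=o(f_k)$ to $f_k$ and to its first derivatives.
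Substitute $\omega=Nt$ in $\mathcal I$. For fixed $k$ and $t>0$,
$\partial_\mu\log f_k(Nt)\to-\alpha/\mu_k$ by \eqref{phi}, and this derivative is $O(|k|^{-2})$. Hence
\[
\frac{\mathcal I_{\mu\mu}}N\to\frac{\alpha^2}2\sum_{k\in\mathbb N^2}\mu_k^{-2}.
\]
The number of $k\in\mathbb N^2$ with $\lambda_k\le Nx$ is asymptotic to $Nx/(4\pi\theta_2)$,
and $|\partial_b\log f_k|\lesssim\ee^{-c_0|k|^2/N}$.
With $\log P(x,t)=\log(1-\ee^{-2x})+2\sum_{j\ge1}j^{-1}\ee^{-jx}\cos jt$ and Parseval's identity, we get
\begin{align*}
\frac{\mathcal I_{bb}}{N^2}
&\to\frac1{4\pi\theta_2}\int_0^\infty\frac1{2\pi}\int_0^\pi(x\partial_x\log P)^2\,\dd t\,\dd x\\
&=\frac1{4\pi\theta_2}\int_0^\infty x^2\sum_{j\ge1}(2j-1)\ee^{-2jx}\,\dd x
=\frac{\pi^2/3-\zeta(3)}{16\pi\theta_2}.
\end{align*}
The bounds $|\partial_i\log f_k|\lesssim\bar w_k^i$ give $|\mathcal I_{ab}|\lesssim N^2$,
$|\mathcal I_{b\mu}|\lesssim N\log N$ and $|\mathcal I_{a\mu}|\lesssim N\log M_1$.
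So $\mathcal J$ is asymptotically diagonal. Finally,
$N(\hat\theta_2-\theta_2)=\theta_2N(\hat b-b)+o_p(1)$ and
$\sqrt N(\hat\theta_0-\theta_0)=-\theta_2\sqrt N(\hat\mu-\mu)+o_p(1)$.
The claim follows from Theorem \ref{th3} and $\lambda_k=\theta_2\mu_k$.
\end{proof}

\end{document}
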